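\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{On rank testing and the optimal size of confidence sets\\ for low rank inference problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian design trace regression model with $n$ observations of a $d\times d$ matrix. For all $1\le k_0<k_1\le d$ and every Schatten norm we find the minimax separation rate for testing rank $k_0$ against rank $k_1$. We then show that the optimal nuclear norm diameter, at matrices of rank $k_0$, of a confidence set that is honest over rank $k_1$ is of order $(k_0+\sqrt{k_0k_1}/\log(1+k_0))\sqrt{d/n}$. Hence adaptation is possible if and only if $k_1\lesssim k_0\log^2(1+k_0)$. This sharpens the lower bound of Carpentier and Nickl \cite{CN15} and settles the regime of moderate ranks that they left open. The rates hold as soon as $n$ exceeds $k_0(2d-k_0)$ by a fixed factor larger than one, and they are infinite when $n<k_0(2d-k_0)$.
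\end{abstract}

\section{Introduction}

Suppose we observe
\begin{equation}\label{model}
Y_i=\tr(X^i\theta)+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
together with the $d\times d$ design matrices $X^i$, where the $\epsilon_i$ and all entries of the $X^i$ are independent $N(0,1)$ variables. Write $R(k)$ for the set of $d\times d$ matrices of rank at most $k$. When $n\gtrsim kd$, a parameter $\theta\in R(k)$ can be recovered at the rate $\sqrt{kd/n}$ in Frobenius norm and at the rate $k\sqrt{d/n}$ in nuclear norm, without knowledge of $k$ (see, e.g., \cite{CP11}). We ask how much of this accuracy can be certified from the data.

\medskip

Our first problem is that of \textit{testing the rank}:
$$H_0:\theta\in R(k_0)\quad vs.\quad H_1:\theta\in R(k_1),\ \|\theta-R(k_0)\|\ge\rho .$$
Carpentier and Nickl \cite{CN15} solved the detection problem $k_0=0$, and pointed to the composite case $k_0\ge1$ as an apparently hard open problem. We show that in nuclear norm the boundary is
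$$\rho\approx (k_1-k_0)\,\frac{\log\big(1+\sqrt{k_0/(k_1-k_0)}\big)}{\log(1+\sqrt{k_0})}\,\sqrt{\frac dn},$$
and we obtain the corresponding rate in every Schatten norm.

\medskip

Our second problem is the size of \textit{honest confidence sets}. In Frobenius norm, sets that adapt to the rank exist \cite{CEGN15}; see \cite{CKLN18} for matrix completion. In nuclear norm, the main theorem of \cite{CN15} states that coverage over $R(k_1)$ forces a diameter of at least $c\sqrt{k_1d/n}$ on $R(k_0)$, if $k_0=o(k_1)$ and $k_1=o(d)$. For sets that cover every matrix this excludes adaptation to ranks $k_0=o(\sqrt d)$. The case $k_0\ge\sqrt d$ was left open there. We prove that the optimal diameter is
$$\left(k_0+\frac{\sqrt{k_0k_1}}{\log(1+k_0)}\right)\sqrt{\frac dn},$$
and that one construction attains it for all pairs $k_0\le k_1$ at once. So the obstruction extends far beyond $\sqrt d$, but not all the way to $d$: a set that covers every matrix can adapt to the rank $k_0$ exactly when $k_0\gtrsim d/\log^2d$.

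\medskip

The closest earlier work concerns two neighbouring problems. Carpentier and Verzelen \cite{CV19,CV21} studied sparsity testing for vectors by Fourier tests and moment matching. The factor $\log(1+\sqrt{k_0/(k_1-k_0)})$ already appears in their rates, and our debiasing step, with its conditioning on the responses, follows \cite{CV21}. Th\'epaut and Verzelen \cite{TV21} estimated Schatten norms of a matrix observed in white noise. They gained a logarithmic factor by polynomial approximation, under a bound on the operator norm, and proved lower bounds with moment-matched spectra, a strategy that we also follow. Moment matching goes back to \cite{LNS99}, and our Chebyshev priors are close to those of \cite{WY19}. Related constructions have recently been used for matrix sketching \cite{Y26}, and for rank testing and spectrum estimation from copies of a quantum state \cite{FOW26,W26}. These papers treat different observation schemes.

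\smallskip

Two further difficulties arise in the model (\ref{model}). First, $R(k_0)$ is unbounded, so that polynomial approximation on an interval does not apply. We estimate $\sum_j\cos(t\sigma_j(\theta))$ instead, where the $\sigma_j$ are the singular values. We do this by adding imaginary noise, a device due to Stefanski \cite{S89}, and we show that the resulting error is bounded independently of $\theta$ and $d$. Second, when $n\ll d^2$ the variance of the $Y_i$ reveals $\|\theta\|_F$ so precisely that moment-matched eigenvalues cannot simply be exchanged one at a time. We hide this information with a single additional eigenvalue that has a smooth prior.

\section{Main results}

\subsection{Notation}

Let $\mathbb M_d$ be the space of real $d\times d$ matrices, $d\ge2$, with inner product $\langle U,V\rangle_F=\tr(U^TV)$. We write (\ref{model}) as $Y=\mathcal X\theta+\epsilon$, and $\mathbb P_\theta,\mathbb E_\theta$ refer to the joint law of $(Y,\mathcal X)$. The singular values of $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\dots$, padded with zeros. For $1\le p\le\infty$ the Schatten norm $\|M\|_p$ is their $\ell_p$-norm. Thus $\|\cdot\|_1=\|\cdot\|_*$ is the nuclear norm, $\|\cdot\|_2=\|\cdot\|_F$ the Frobenius norm and $\|\cdot\|_\infty$ the operator norm. The Euclidean norm of a vector is $\|\cdot\|$. By Mirsky's theorem, $\|M-R(k)\|_p=\inf_{M'\in R(k)}\|M-M'\|_p$ is the $\ell_p$-norm of $(\sigma_j(M))_{j>k}$. The $\|\cdot\|_p$-diameter of a set $C_n$ is $|C_n|_p$, with $|\emptyset|_p=0$.

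The dimension of $R(k)$ is
$$D_k=k(2d-k)\ge kd .$$
For integers $k,N\ge1$ and $1\le k_0\le k_1$ we put
$$\beta(k,N)=\frac{\log(1+\sqrt{k/N})}{\log(1+\sqrt k)}\in(0,1],\qquad \omega_p(k_0,k_1)=\max_{1\le N\le k_1-k_0}N^{1/p}\beta(k_0,N),$$
with $\omega_p(k_0,k_0)=0$. Since $x\mapsto x\log(1+1/x)$ is increasing, the maximum is attained at $N=k_1-k_0$ whenever $p\le2$.

\subsection{Testing the rank}

For $1\le k_0<k_1\le d$ consider
\begin{equation}\label{compo}
H_0:\theta\in R(k_0)\quad vs.\quad H_1:\theta\in R(k_1),\ \|\theta-R(k_0)\|_p\ge\rho,
\end{equation}
and define the risk of a test $\Psi=\Psi(Y,\mathcal X)$ as
$$\mathcal R(\Psi,\rho)=\sup_{\theta\in H_0}\mathbb E_\theta\Psi+\sup_{\theta\in H_1}\mathbb E_\theta(1-\Psi).$$

\begin{theorem}\label{testthm}
Let $1\le k_0<k_1\le d$, $1\le p\le\infty$ and $r_{n,d}=\omega_p(k_0,k_1)\sqrt{d/n}$.

\smallskip
1) Let $\alpha\in(0,1)$, $\eta\in(0,1]$ and $n\ge\max\big((1+\eta)D_{k_0},50/\eta\big)$. There is a test $\Psi$, not depending on $k_1$ or $p$, such that $\mathcal R(\Psi,\rho)\le\alpha$ for $\rho\ge Cr_{n,d}$, where $C=C(\alpha,\eta,p)$.

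\smallskip
2) For every $\delta\in(0,1)$ there is $c=c(\delta)>0$ such that, for all $n$, $\inf_\Psi\mathcal R(\Psi,\rho)\ge1-\delta$ whenever $\rho\le cr_{n,d}$.

\smallskip
3) If $n\le D_{k_0}$, then $\inf_\Psi\mathcal R(\Psi,\rho)\ge1$ for every $\rho>0$.
\end{theorem}

For $k_1\ge2k_0$ the rates in Frobenius and in nuclear norm are thus of order
$$\frac{1}{\log(1+k_0)}\sqrt{\frac{k_0d}{n}}\qquad\text{and}\qquad\frac1{\log(1+k_0)}\sqrt{\frac{k_0k_1d}{n}},$$
respectively. The first is smaller, by a logarithmic factor, than the estimation rate under $H_0$. The term $n^{-1/4}$ of the detection boundary in \cite{CN15} is absent as soon as $k_0\ge1$.

\subsection{Confidence sets for low rank recovery}

A confidence set $C_n=C_n(Y,\mathcal X)\subset\mathbb M_d$ is \textit{honest} over $R(k_1)$ at level $\alpha$ if
\begin{equation}\label{cov}
\inf_{\theta\in R(k_1)}\mathbb P_\theta(\theta\in C_n)\ge1-\alpha .
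\end{equation}
As usual, the events that we form from $C_n$ are required to be measurable. The following theorem is our main result. It identifies the smallest possible diameter over $R(k_0)$ as
$$\ell_p(k_0,k_1)=\left(k_0^{1/p}+\frac{k_1^{1/p-1/2}\sqrt{k_0}}{\log(1+k_0)}\right)\sqrt{\frac dn}.$$

\begin{theorem}\label{main}
1) Let $\alpha\in(0,1)$, $\eta\in(0,1]$ and $n\ge50/\eta$. There is a confidence set $C_n=C_n(Y,\mathcal X,\alpha,\eta)$, honest over $R(d)=\mathbb M_d$ at level $\alpha$, with the following property. For all $1\le p\le\infty$ and all $1\le k_0\le k_1\le d$ with $n\ge(1+\eta)D_{k_0}$,
$$\sup_{\theta\in R(k_0)}\mathbb E_\theta|C_n\cap R(k_1)|_p\le C(\alpha,\eta,p)\,\ell_p(k_0,k_1).$$

2) For every $\delta\in(0,1)$ there is $c=c(\delta)>0$ with the following property. For all $n$, all $1\le p\le\infty$, all $1\le k_0\le k_1\le d$ and every $C_n$ that satisfies (\ref{cov}),
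\begin{equation}\label{low}
\sup_{\theta\in R(k_0)}\mathbb P_\theta\big(|C_n|_p\ge c\,\ell_p(k_0,k_1)\big)\ge1-2\alpha-\delta .
\end{equation}
If $n<D_{k_0}$, then (\ref{low}) holds with $c\,\ell_p(k_0,k_1)$ replaced by any finite number.
\end{theorem}

The set $C_n\cap R(k_1)$ in Part 1) is honest over $R(k_1)$, so the two parts match for every $\alpha<1/2$, both in expectation and in probability. We say that a sequence of confidence sets \textit{adapts} to $R(k_0)$ in nuclear norm if $\sup_{\theta\in R(k_0)}\mathbb E_\theta|C_n|_*=O(k_0\sqrt{d/n})$. Taking $p=1$ gives the following.

\begin{corollary}
Fix $\alpha<1/2$ and $\eta>0$. Let $\min(n,d)\to\infty$ with $1\le k_0\le k_1\le d$ and $n\ge(1+\eta)D_{k_0}$. Confidence sets that are honest over $R(k_1)$ and adapt to $R(k_0)$ in nuclear norm exist if and only if
$$k_1=O\big(k_0\log^2(1+k_0)\big).$$
For honesty over $\mathbb M_d$ the condition is $k_0\gtrsim d/\log^2d$.
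\end{corollary}

\begin{remark}\normalfont
i) The lower bound improves Theorem 4 of \cite{CN15} by the factor $\sqrt{k_0}/\log(1+k_0)$ and removes its conditions on $k_0$ and $k_1$. For bounded $k_0$, Part 1) shows that the rate stated there is optimal. The proof in \cite{CN15} goes through the null hypothesis $\{0\}$, whose detection boundary is of order $\sqrt{k_1d/n}$ only if $n\gtrsim d^2$. Our null prior is supported away from $0$ and also covers $n\ll d^2$.

\smallskip
ii) For $1\le p<2$ adaptation at the rate $k_0^{1/p}\sqrt{d/n}$ is possible if and only if $k_1\lesssim k_0(\log(1+k_0))^{2p/(2-p)}$. For $p\ge2$ it is always possible, in agreement with the Frobenius norm result of \cite{CEGN15}.

\smallskip
iii) The threshold $D_{k_0}$ is also the one for noiseless recovery \cite{RSB15}. We do not determine how the constants grow as $\eta\downarrow0$, so the rates in the window $D_{k_0}\le n\le(1+o(1))D_{k_0}$ remain open. Our procedures use rank-constrained least squares, and we make no claim about computational efficiency.
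\end{remark}

\section{Proofs}

Constants $c,C$ may change from line to line. We use two standard facts (see \cite{GN15,V18}). A $\lambda$-Lipschitz function of a standard Gaussian vector is sub-Gaussian about its mean with variance proxy $\lambda^2$. A standard Gaussian $d_1\times d_2$ matrix $G$ satisfies $E\|G\|_\infty\le\sqrt{d_1}+\sqrt{d_2}$.

\subsection{Proof of Theorem \ref{testthm}, upper bounds}\label{upper}

Let $n\ge50/\eta$. Split the sample into parts of sizes $n_1=n-n_2$ and $n_2=\lfloor\eta n/4\rfloor$, so that $n_2\ge\max(12,\eta n/8)$ and $n_1\ge36/\eta$. Let $\bar k\in\{0,\dots,d\}$ be maximal with $(1+\eta)D_{\bar k}\le n$. Then $n_1\ge(1+\eta/2)D_{\bar k}$, and so $D_{\bar k}\le(1-\eta/3)n_1$.

\medskip

\textit{Step I: A pilot estimator.} From the first subsample $(Y^{(1)},\mathcal X_1)$ choose, measurably, $\tilde\theta\in R(\bar k)$ such that $\|Y^{(1)}-\mathcal X_1\tilde\theta\|$ is within $1$ of its infimum over $R(\bar k)$. We only need its risk to be bounded.

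\begin{lemma}\label{pilot}
$\sup_{\theta\in R(\bar k)}\mathbb E_\theta\|\tilde\theta-\theta\|_F^2\le C(\eta)$.
\end{lemma}

\proof Write $k=\bar k$; we may assume $k\ge1$. We first show that for $r\ge1$ a subset of $R(k)$ that lies in a Frobenius ball of radius $2r$, and has pairwise Frobenius distances larger than $1$, has at most $(225r)^{D_k}$ elements.

The $d\times k$ matrices with orthonormal columns have a $1/2$-net in operator norm of cardinality at most $5^{dk}$. Write $M\in R(k)$ as $U'\Sigma V'^T$ with such matrices $U',V'$, and assign to $M$ net points $U,V$ within $1/2$ of $U',V'$. This divides $R(k)$ into at most $25^{dk}$ classes. Complete $U,V$ to orthogonal matrices $(U,U_\perp),(V,V_\perp)$. Since $\|U_\perp^TU'\|_\infty\le1/2$ and $\sigma_k(U^TU')\ge\sqrt3/2$, the matrix $P=U_\perp^TU'(U^TU')^{-1}$ has $\|P\|_\infty\le1$. The same holds for the analogous matrix $Q$ on the right. In these bases the blocks of $M$ satisfy
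$$M_{21}=PM_{11},\qquad M_{12}=M_{11}Q,\qquad M_{22}=PM_{11}Q.$$
For $M,M'$ in the same class it follows that
$$M_{22}-M'_{22}=(M_{21}-M'_{21})Q+P'(M_{12}-M'_{12})-P'(M_{11}-M'_{11})Q .$$
So deleting the $(2,2)$ block, which is an orthogonal projection onto a space of dimension $D_k$, shrinks distances within a class by at most a factor $2$. A volume comparison bounds the number of points per class by $(1+8r)^{D_k}$. As $dk\le D_k$, the claim follows.

Let $\Lambda$ be the maximum of $1$, $\|\epsilon^{(1)}\|/\sqrt{n_1}$ and $\sup_{h\in\mathcal S}\|\mathcal X_1h\|/\sqrt{n_1}$, where $\mathcal S$ is the set of matrices of rank at most $2k$ and Frobenius norm one. By the Chevet--Gordon inequality \cite{G88},
$$E\sup_{h\in\mathcal S}\|\mathcal X_1h\|\le\sqrt{n_1}+E\sup_{h\in\mathcal S}\langle G,h\rangle_F\le\sqrt{n_1}+2\sqrt{2kd}\le4\sqrt{n_1},$$
with $G$ standard Gaussian. Hence $P(\Lambda>u)\le2e^{-u^2/8}$ for $u\ge8$. By the definition of $\tilde\theta$ we have $\|\mathcal X_1(\tilde\theta-\theta)\|\le2\|\epsilon^{(1)}\|+1\le3\Lambda\sqrt{n_1}$.

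Take a maximal $1$-separated subset of the shell $\{M\in R(k):r<\|M-\theta\|_F\le2r\}$. If $\tilde\theta$ lies in the shell and $\Lambda\le u$, then some point $M$ of this subset has $\|\mathcal X_1(M-\theta)\|\le4u\sqrt{n_1}$. For fixed $M$ this has probability at most $(7u/r)^{n_1}$, because $P(\chi^2_{n_1}\le x^2n_1)\le(\sqrt e\,x)^{n_1}$. With $u=r^{\eta/6}$ and $r\ge r_0(\eta)$ we obtain
$$\mathbb P_\theta(r<\|\tilde\theta-\theta\|_F\le2r)\le(1575\,ur^{-\eta/3})^{n_1}+2e^{-u^2/8}\le r^{-3}+2\exp(-r^{\eta/3}/8).$$
Multiply by $4r^2$ and sum over $r=2^jr_0$, $j\ge0$. \qed

\textit{Step II: Reduction to white noise.} Let $i$ range over the second subsample and put
$$V_i=Y_i-\tr(X^i\tilde\theta),\qquad Z=\tilde\theta+\frac1{n_2}\sum_iV_i(X^i)^T,\qquad\hat s=\frac{\sqrt d\,\|V\|}{n_2}.$$
Let $\theta\in\mathbb M_d$ be arbitrary and condition on the first subsample. Write $h=\theta-\tilde\theta=\|h\|_F\,e$ with $\|e\|_F=1$, and $\tau^2=1+\|h\|_F^2$. The $V_i$ are i.i.d.~$N(0,\tau^2)$. The matrices $(X^i)^T-\tau^{-2}V_ih$ are independent of $V$, and are i.i.d.~centred Gaussian with covariance $I-\tau^{-2}h\otimes h$. Therefore
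$$\|V\|^{-1}\sum_iV_i\big((X^i)^T-\tau^{-2}V_ih\big)=G-(1-\tau^{-1})\langle G,e\rangle_F\,e,$$
where $G$ is a standard Gaussian matrix independent of $V$ and of the first subsample. With $\chi=\|V\|/\tau$ this gives
\begin{equation}\label{white}
\frac Z{\hat s}=\frac\theta{\hat s}+\frac{G+\gamma e}{\sqrt d},\qquad\gamma=\frac{\|h\|_F}{\tau}\,\frac{\chi^2-n_2}{\chi}-(1-\tau^{-1})\langle G,e\rangle_F .
\end{equation}
Here $\chi^2$ is chi-square with $n_2\ge12$ degrees of freedom, so $E(\chi^2-n_2)^8\le Cn_2^4$ and $E\chi^{-8}\le Cn_2^{-4}$. Thus $\mathbb E_\theta\gamma^4\le C$ for an absolute constant $C$. Moreover Lemma \ref{pilot} gives
\begin{equation}\label{scale}
\mathbb E_\theta\hat s^2=\frac{d\,\mathbb E_\theta\tau^2}{n_2}\le C(\eta)\frac dn\qquad\text{for }\theta\in R(\bar k).
\end{equation}

\medskip

\textit{Step III: The Fourier transform of the spectrum.} For a real or complex matrix $M$ let $\mathcal D(M)=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$. For $M\in\mathbb M_d$ and $0\le t\le d$ define
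\begin{align*}
\phi_t(M)&=\sum_{j=1}^d\cos(t\sigma_j(M))=\tfrac12\tr\exp(it\mathcal D(M)),\\
\Phi_t(M)&=\tfrac12\,\mathrm{Re}\,E_{G'}\,\tr\exp\big(it\mathcal D(M+iG'/\sqrt d)\big),
\end{align*}
where $G'$ is an auxiliary standard Gaussian matrix. The map $M\mapsto\tr\exp(it\mathcal D(M))$ is entire and of exponential growth. The law of $G+iG'$ is invariant under multiplication by complex numbers of modulus one. So the mean value property yields
\begin{equation}\label{unb}
E\,\Phi_t(A+G/\sqrt d)=\phi_t(A)\qquad\text{for all }A\in\mathbb M_d .
\end{equation}

For real symmetric $B,B'$ the Lie product formula gives $\|\exp(iB+B')\|_\infty\le\exp\|B'\|_\infty$, \textit{whatever the size of $B$}. We also have $\frac{d}{dx}\tr\,e^{B+xB'}=\tr(B'e^{B+xB'})$ for all square matrices, and $\|\mathcal D(M)\|_1=2\|M\|_1$. Integrating along a segment, we find for $M,M'\in\mathbb M_d$
\begin{equation}\label{lip}
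|\Phi_t(M)-\Phi_t(M')|\le t\,Ee^{t\|G'\|_\infty/\sqrt d}\,\|M-M'\|_1\le e^{3t}\sqrt d\,\|M-M'\|_F,
\end{equation}
since $Ee^{t\|G'\|_\infty/\sqrt d}\le e^{2t+t^2/(2d)}\le e^{5t/2}$ and $t\le e^{t/2}$.

For $M\in\mathbb M_d$ define the statistic
$$\Gamma(M)=\frac{\|Z-M\|_\infty}{\hat s}+\int_0^de^{-4t}\,\big|\Phi_t(Z/\hat s)-\phi_t(M/\hat s)\big|\,dt .$$
To bound it at $M=\theta$, condition on $V$ and the first subsample, so that $A=\theta/\hat s$ is fixed. By (\ref{unb}), (\ref{lip}) and Gaussian concentration, $\Phi_t(A+G/\sqrt d)-\phi_t(A)$ has $L^3$-norm at most $Ce^{3t}$. By (\ref{lip}), the term $\gamma e/\sqrt d$ in (\ref{white}) changes $\Phi_t$ by at most $e^{3t}|\gamma|$. Finally $\|Z-\theta\|_\infty/\hat s\le\|G\|_\infty/\sqrt d+|\gamma|$. Minkowski's inequality now gives an absolute constant $C_0\ge1$ such that
\begin{equation}\label{gam}
\sup_{\theta\in\mathbb M_d}\mathbb E_\theta\Gamma(\theta)^3\le C_0 .
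\end{equation}
By Markov's inequality the set
\begin{equation}\label{conf}
C_n=\{M\in\mathbb M_d:\Gamma(M)<z_\alpha\},\qquad z_\alpha=(C_0/\alpha)^{1/3},
\end{equation}
is honest over $\mathbb M_d$ at level $\alpha$. It is open, so the events formed from it below are measurable.

\medskip

\textit{Step IV: A deterministic inequality.} The next lemma shows that two points of $C_n$ cannot have very different approximate ranks.

\begin{lemma}\label{det}
Let $1\le k\le k_1\le d$, $A\in R(k)$, $A'\in R(k_1)$ and $\Gamma\ge1$, and suppose that
$$\|A-A'\|_\infty+\int_0^de^{-4t}|\phi_t(A)-\phi_t(A')|\,dt\le\Gamma .$$
Then $\|A'-R(k)\|_p\le C(p)\,\Gamma^{3/2}\,\omega_p(k,k_1)$ for all $1\le p\le\infty$.
\end{lemma}

\proof Write $\sigma_j=\sigma_j(A')$ and $\bar\sigma=\sigma_{k+1}$. By Weyl's inequality $\bar\sigma\le\Gamma$. We claim that for every $N\ge1$
\begin{equation}\label{partial}
\Sigma_N:=\sum_{j=1}^N\sigma_{k+j}^2\le C\,\Gamma^3N\beta(k,N)^2 .
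\end{equation}

Let $u\ge1$ and let $m\ge2$ be even, with $mu\le d$. The function $\psi(x)=(\sin(ux)/(ux))^m$ is the characteristic function of a sum of $m$ independent uniform variables on $[-u,u]$. Hence $\psi(x)=\int_0^{mu}\cos(tx)w(t)\,dt$ with $0\le w\le1$. Since $\psi\ge0$ and $\psi(0)=1$,
$$\sum_{j=1}^d\psi(\sigma_j)\ge\sum_{j=1}^d\psi(\sigma_j(A))-\Gamma e^{4mu}\ge d-k-\Gamma e^{4mu}.$$
Using $\psi(x)\le\max(1,ux)^{-m}$ for $x\ge0$, we rearrange this as
$$\sum_{j>k}(1-\psi(\sigma_j))\le\sum_{j\le k}\psi(\sigma_j)+\Gamma e^{4mu}\le k\max(1,u\bar\sigma)^{-m}+\Gamma e^{4mu}.$$
For $0\le x\le\bar\sigma$ we have
$$1-\psi(x)\ge\tfrac14\min(1,u^2x^2)\ge\tfrac14x^2/\max(u^{-2},\bar\sigma^2),$$
and $\max(u^{-2},\bar\sigma^2)\le\Gamma^2$. Consequently
\begin{equation}\label{key}
\Sigma_N\le\frac{4k}{u^2}\max(1,u\bar\sigma)^{2-m}+4\Gamma^3e^{4mu}.
\end{equation}

If $N\ge k$, take $m=2$ and $u=\max(1,(\log k)/16)$. Then (\ref{key}) gives $\Sigma_N\le C\Gamma^3k/\log^2(1+k)$. This implies (\ref{partial}), because $\log(1+x)\ge x\log2$ on $[0,1]$.

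If $N<k$, take $m$ even with $2+\log(k/N)\le m<4+\log(k/N)$, and $u=(\log k)/(8m)$. Then $1/u\le C\beta(k,N)$, so it suffices to show that $\Sigma_N\le C\Gamma^3N/u^2$. If $u<1$ or $u\bar\sigma\le e$, this follows from $\Sigma_N\le N\bar\sigma^2$. Otherwise (\ref{key}) gives $\Sigma_N\le4N/u^2+4\Gamma^3\sqrt k$. In this case $\log(k/N)\le m\le(\log k)/8$, so $N\ge k^{7/8}$ and $\sqrt k\le CN/u^2$. This proves (\ref{partial}).

We may assume $k_1>k$. For $p\le2$ the lemma follows from (\ref{partial}) with $N=k_1-k$ and H\"older's inequality. For $p=\infty$ it follows from $\bar\sigma\le\Gamma$ and $\beta(k,1)=1$. For $2<p<\infty$, (\ref{partial}) gives $\sigma_{k+j}\le C\Gamma^{3/2}\beta(k,j)$. With $N=\min(k,k_1-k)$ we have
$$\beta(k,j)\le\beta(k,N)\big(1+\log(N/j)\big)\quad(j\le N),\qquad\beta(k,j)\le2\beta(k,k)\sqrt{k/j}\quad(j>k).$$
Summing gives $\sum_{j\le k_1-k}\beta(k,j)^p\le C(p)N\beta(k,N)^p$, as required. \qed

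\textit{Step V: The test.} Under the conditions of Part 1) we have $k_0\le\bar k$. Take $C_n$ from (\ref{conf}) at level $\alpha/3$ and set
$$\Psi=1\big\{C_n\cap R(k_0)=\emptyset\ \text{ or }\ \hat s>C_1\sqrt{d/n}\big\}.$$
By (\ref{scale}) we can choose $C_1=C_1(\alpha,\eta)$ such that the type-one error is at most $2\alpha/3$. Now let $\theta\in R(k_1)$, and suppose that $\theta\in C_n$ and $\Psi=0$. Pick $\theta_0\in C_n\cap R(k_0)$ and apply Lemma \ref{det} with $A=\theta_0/\hat s$, $A'=\theta/\hat s$ and $\Gamma=2z_{\alpha/3}$. It gives $\|\theta-R(k_0)\|_p<C(\alpha,\eta,p)\,r_{n,d}$. So for $\rho\ge C(\alpha,\eta,p)\,r_{n,d}$ the type-two error is at most $\sup_\theta\mathbb P_\theta(\theta\notin C_n)\le\alpha/3$. This proves Part 1).

\subsection{Proof of Theorem \ref{testthm}, lower bounds}

Steps I--IV prove Part 2) for $n\ge d$. Step V proves Part 3), which includes the case $n<d$ of Part 2). We write $\|\cdot\|_{L^1}$ for the total mass of a signed measure or the $L^1$-norm of a function.

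\medskip

\textit{Step I: Exchanging one eigenvalue.} Fix an integer $L\ge1$ and put $a=1/25$. Let $g$ be the density of
$$2a^2\Big(1+\frac{U_0+\dots+U_L}{L+1}\Big),$$
where the $U_l$ are independent and uniform on $[0,1]$. It is supported in $[2a^2,4a^2]$. Placing at most one derivative on each factor of the convolution gives
\begin{equation}\label{spline}
\|g^{(l)}\|_{L^1}\le\big((L+1)/a^2\big)^l\le l!\,e^{L+1}a^{-2l},\qquad0\le l\le L .
\end{equation}
Let $(v,w)$ be a uniformly distributed orthonormal pair in a subspace of $\mathbb R^d$ of dimension $d'\ge\max(2,d/4)$, and let $y\sim g$ be independent of it. Denote by $P_s$ the marginal law of $(Y,\mathcal X)$ when
$$\theta=\sqrt{d/n}\,\big(s\,vv^T+\sqrt y\,ww^T\big).$$

\begin{lemma}\label{one}
Let $n\ge d$, and let $\nu$ be a finite signed measure on $[-a/2,a/2]$ that annihilates all polynomials of degree less than $2L$. Then
$$\Big\|\int P_s\,\nu(ds)\Big\|_{L^1}\le\int(200|s|)^{2L}\,|\nu|(ds).$$
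\end{lemma}

\proof We compare parameters of equal Frobenius norm. For $S\in[2a^2,5a^2]$ let $P_{s,S}$ be the marginal law of the data for $\theta=\sqrt{d/n}\,M_s$, where $M_s=s\,vv^T+\sqrt{S-s^2}\,ww^T$. Then
$$P_s=\int P_{s,S}\,g(S-s^2)\,dS .$$
Put $\tau^2=1+Sd/n$. Let $Q_S$ be the law under which $\mathcal X$ has its usual distribution and $Y\sim N(0,\tau^2I_n)$ is independent of $\mathcal X$. If $\|\theta\|_F^2=\|\theta'\|_F^2=\tau^2-1$, then
$$E_{Q_S}\Big[\frac{d\mathbb P_\theta}{dQ_S}\frac{d\mathbb P_{\theta'}}{dQ_S}\Big]=\Big(1-\frac{\langle\theta,\theta'\rangle_F}{\tau^2}\Big)^{-n}.$$
Indeed, let $\xi=\langle\theta,\theta'\rangle_F$ and $n=1$. The $\mathcal X$-average of the product of the two conditional densities at $x$ equals $(2\pi)^{-1}(\tau^4-\xi^2)^{-1/2}\exp(-x^2/(\tau^2+\xi))$. Dividing by the $N(0,\tau^2)$ density and integrating gives $\tau^2/(\tau^2-\xi)$, and general $n$ follows by independence. Hence
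$$K_S(s,s'):=E_{Q_S}\Big[\frac{dP_{s,S}}{dQ_S}\frac{dP_{s',S}}{dQ_S}\Big]=E\Big(1-\frac{d\,\tr(M_sM'_{s'})}{n\tau^2}\Big)^{-n},$$
where $M'_{s'}$ is built from an independent copy $(v',w')$ of $(v,w)$.

The last expression extends holomorphically to complex $|s|,|s'|\le a$. There $S-s^2$ has positive real part and $|S-s^2|\le6a^2\le1/100$. So $|\tr(M_sM'_{s'})|\le\Xi/100$, where $\Xi\le2$ is the sum of the four squared inner products between $\{v,w\}$ and $\{v',w'\}$. We use $|1-z|^{-1}\le e^{2|z|}$ for $|z|\le1/2$, Jensen's inequality, and the fact that the even moments of $\langle v,v'\rangle$ are at most those of $N(0,1/d')$. They give
$$|K_S(s,s')|\le Ee^{d\,\Xi/50}\le Ee^{4d\langle v,v'\rangle^2/50}\le(1-32/50)^{-1/2}<2 .$$
By Cauchy's estimates, the coefficient of $s^is'^j$ in $K_S$ is at most $2a^{-i-j}$ in modulus.

Put $m_i(S)=\int s^ig(S-s^2)\,\nu(ds)$. Bounding the $L^1(Q_S)$-norm by the $L^2(Q_S)$-norm for each $S$, we get
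\begin{align}
\Big\|\int P_s\,\nu(ds)\Big\|_{L^1}&\le\int_{2a^2}^{5a^2}\Big(\iint K_S(s,s')\,g(S-s^2)g(S-s'^2)\,\nu(ds)\nu(ds')\Big)^{1/2}dS\notag\\
&\le\sqrt2\sum_{i\ge0}a^{-i}\|m_i\|_{L^1}.\label{series}
\end{align}
Let $l_i\le L$ be the least non-negative integer with $i+2l_i\ge2L$. In the definition of $m_i$ we may subtract from $g(S-s^2)$ its Taylor polynomial $\sum_{l<l_i}g^{(l)}(S)(-s^2)^l/l!$, by the assumption on $\nu$. The remainder has $L^1(dS)$-norm at most $s^{2l_i}\|g^{(l_i)}\|_{L^1}/l_i!$. So (\ref{spline}) gives
$$a^{-i}\|m_i\|_{L^1}\le e^{L+1}\int(|s|/a)^{i+2l_i}\,|\nu|(ds).$$
For $0\le x\le1/2$ we have $\sum_ix^{i+2l_i}\le(2L+2)x^{2L}$. It remains to insert this in (\ref{series}) and to note that $\sqrt2(2L+2)e^{L+1}a^{-2L}\le(42\cdot625)^L\le200^{2L}$. \qed

\textit{Step II: Two measures with matching moments.} Let $\kappa,z>0$ and $b=\kappa\tanh z$. With $T_L$ the Chebyshev polynomial of degree $L$, put
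$$F(x)=T_L\Big(\frac{\kappa^2+b^2-2x}{\kappa^2-b^2}\Big).$$
There are points $b^2=x_0<\dots<x_L=\kappa^2$ with $F(x_i)=(-1)^i$. The Lagrange weights $w_i=\prod_{l\ne i}x_l/(x_l-x_i)$ have sign $(-1)^i$, and $\sum_iw_if(x_i)=f(0)$ for every polynomial $f$ of degree at most $L$. Taking $f=1$ and $f=F$ gives $\sum_iw_i=1$ and $\sum_i|w_i|=F(0)=\cosh(2Lz)$. So the negative weights have total mass $W=\sinh^2(Lz)$.

Let $\bar\delta_i$ be the uniform law on $\{\pm\sqrt{x_i}\}$ and let $\delta_0$ be the point mass at zero. Define the probability measures
$$\mu_0=\frac{\delta_0+\sum_{i\text{ odd}}|w_i|\bar\delta_i}{1+W},\qquad\mu_1=\frac{\sum_{i\text{ even}}w_i\bar\delta_i}{1+W}.$$
They are supported in $[-\kappa,\kappa]$ and have the same moments up to order $2L+1$. The measure $\mu_1$ is supported in $\{|\lambda|\ge b\}$, while $\mu_0(\lambda\ne0)=q:=W/(1+W)$.

\medskip

\textit{Step III: Construction of the priors.} Let $N\le k_1-k_0$ attain the maximum in $\omega_p(k_0,k_1)$. Set
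$$r=\lceil k_0/16\rceil,\quad N'=\lceil N/16\rceil,\quad m=r+N'-1,\quad L=\lceil\log(1+k_0)\rceil,\quad\kappa=\frac\delta{1600},\quad K=\frac{16}\delta,$$
and choose $z$ in Step II such that $W=r/(KN')$. We have $\mathrm{arsinh}\,x\ge\log(1+x)$ and $L\le4\log(1+\sqrt{k_0})$. Together with the concavity of the logarithm this gives $z\ge\beta(k_0,N)/(16\sqrt K)$, so that
\begin{equation}\label{bsize}
b\ge c(\delta)\,\beta(k_0,N).
\end{equation}

Fix a subspace $\mathcal V\subset\mathbb R^d$, a matrix $A^\circ$ and a number $\lambda_*$ as follows, where $\Pi$ denotes orthogonal projection.
\begin{itemize}
\item If $k_0\le d/2$, let $\dim\mathcal V=d-k_0+r$, $A^\circ=\Pi_{\mathcal V^\perp}$ and $\lambda_*=0$.
\item If $k_0>d/2$, let $\dim\mathcal V=k_0+N'$, $A^\circ=\kappa\,\Pi_{\mathcal V}$ and $\lambda_*=\kappa$.
\end{itemize}
In both cases $\dim\mathcal V\ge\max(m+1,d/2)$, and $A^\circ$ acts on $\mathcal V$ as multiplication by $\lambda_*$. For $i=0,1$ let $\pi_i$ be the law of
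$$\theta=\sqrt{\frac dn}\Big(A^\circ+\sqrt y\,v_0v_0^T+\sum_{j=1}^m(\lambda_j-\lambda_*)v_jv_j^T\Big).$$
Here $(v_0,\dots,v_m)$ is a uniformly distributed orthonormal system in $\mathcal V$, $y\sim g$, the $\lambda_j$ are i.i.d.~with law $\mu_i$, and all of these are independent. The eigenvalues of $\sqrt{n/d}\,\theta$ consist of $\lambda_1,\dots,\lambda_m$, of $k_0-r+1$ further values that are at least $\kappa$, and of zeros.

Under $\pi_1$ the rank is therefore $k_0+N'\le k_1$, and all non-zero singular values are at least $b\sqrt{d/n}$. By (\ref{bsize}),
$$\|\theta-R(k_0)\|_p\ge(N')^{1/p}\,b\sqrt{d/n}\ge c(\delta)\,r_{n,d}.$$
So $\pi_1(H_1)=1$ for $\rho\le c(\delta)r_{n,d}$.

Under $\pi_0$ the rank exceeds $k_0$ only if at least $r$ of the $\lambda_j$ are non-zero. Their number is stochastically smaller than a $\mathrm{Bin}(r+N',q)$ variable, where $q=r/(r+KN')$. This variable has mean $r-(K-1)rN'/(r+KN')$ and variance $(r+N')KrN'/(r+KN')^2$. Chebyshev's inequality gives
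\begin{equation}\label{null}
1-\pi_0(H_0)\le\frac{K(r+N')}{(K-1)^2rN'}\le\frac8K=\frac\delta2 .
\end{equation}
We also record that $mq\le r\le k_0$.

\medskip

\textit{Step IV: Distance between the mixtures.} Write $\mathbb P_{\pi_i}=\int\mathbb P_\theta\,\pi_i(d\theta)$. Change the law of $\lambda_j$ from $\mu_0$ to $\mu_1$ successively for $j=1,\dots,m$. At stage $j$, condition on $(\lambda_l,v_l)$ for all $l\notin\{0,j\}$. Subtract from $Y$ the image under $\mathcal X$ of the part of $\theta$ that is now known, including the term $A^\circ$; this is a bijection of the sample space. The pair $(v_j,v_0)$ is conditionally uniform in a subspace of dimension
$$\dim\mathcal V-(m-1)\ge\max(2,\ d/2-d/16).$$
Hence Lemma \ref{one} applies, with $\nu$ the image of $\mu_1-\mu_0$ under $\lambda\mapsto\lambda-\lambda_*$. Summing over $j$,
$$\|\mathbb P_{\pi_1}-\mathbb P_{\pi_0}\|_{L^1}\le m\int(200|\lambda-\lambda_*|)^{2L}\,(\mu_0+\mu_1)(d\lambda).$$

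If $k_0>d/2$, then $m\le2k_0$ and the right hand side is at most $4k_0(400\kappa)^{2L}$. If $k_0\le d/2$, then $\lambda_*=0$, and since the second moments match,
$$\int\lambda^{2L}d\mu_i\le\kappa^{2L-2}\int\lambda^2d\mu_0\le q\kappa^{2L},\qquad i=0,1.$$
As $mq\le k_0$, the same bound holds. This is the reason why $L$ need only be of order $\log(1+k_0)$ rather than $\log k_1$. Now $4k_0(400\kappa)^{2L}\le4k_0\,16^{-L}\delta\le\delta$. Combining this with (\ref{null}), every test satisfies
$$\mathcal R(\Psi,\rho)\ge1-\tfrac12\|\mathbb P_{\pi_1}-\mathbb P_{\pi_0}\|_{L^1}-\delta/2\ge1-\delta .$$

\medskip

\textit{Step V: Sample sizes below the dimension.} Let $J=\mathrm{diag}(I_{k_0},0)$, and let $\mathcal T$ be the $D_{k_0}$-dimensional space of matrices whose lower right $(d-k_0)\times(d-k_0)$ block vanishes. Write $\mathcal X_{\mathcal T}$ for the restriction of $\mathcal X$ to $\mathcal T$. Draw $T\sim N(0,\varsigma^2I_{\mathcal T})$ and put, for $x>0$,
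\begin{equation}\label{flat}
\theta_x(T)=xJ+T+\mathrm{diag}\big(0,\,T_{21}(xI+T_{11})^{-1}T_{12}\big).
\end{equation}
Almost surely $\theta_x(T)\in R(k_0)$, and $\theta_x(T)-xJ\to T$ as $x\to\infty$. By dominated convergence, under the prior (\ref{flat}) the law of $(T,\mathcal X,Y-x\mathcal XJ)$ converges in total variation to that of $(T,\mathcal X,\mathcal XT+\epsilon)$.

As the alternative prior take $\theta_x(T)+2\rho J'\in R(k_0+1)$, where $J'$ has a single non-zero entry, equal to one, in position $(k_0+1,k_0+1)$. The inverse of its leading $(k_0+1)\times(k_0+1)$ block converges to $\mathrm{diag}(0,1/(2\rho))$. So its $(k_0+1)$-st singular value exceeds $\rho$ with probability tending to one as $x\to\infty$.

In the limit we thus have to distinguish, given $\mathcal X$, between $N(0,\Sigma)$ and $N(2\rho\mathcal XJ',\Sigma)$, where $\Sigma=I+\varsigma^2\mathcal X_{\mathcal T}\mathcal X_{\mathcal T}^T$. If $n\le D_{k_0}$, then $\mathcal X_{\mathcal T}$ is almost surely onto $\mathbb R^n$. The distance between the two laws then tends to zero as $\varsigma\to\infty$, which proves Part 3).

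\subsection{Proof of Theorem \ref{main}}

We first note that, with absolute constants,
\begin{equation}\label{equiv}
\ell_p(k_0,k_1)\asymp\big(k_0^{1/p}+\omega_p(k_0,k_1)\big)\sqrt{d/n}.
\end{equation}
Indeed, $\beta(k_0,N)\le1$ for $N\le k_0$, and $\beta(k_0,N)\asymp\sqrt{k_0/N}/\log(1+k_0)$ for $N\ge k_0$. If $p\ge2$ or $k_1\le2k_0$, both sides are therefore of order $k_0^{1/p}\sqrt{d/n}$. Otherwise the maximum in $\omega_p$ is attained at $N=k_1-k_0\asymp k_1$, and (\ref{equiv}) follows again.

\medskip

\textit{Part 1).} Take $C_n$ from (\ref{conf}). Let $\theta\in R(k_0)$, where $k_0\le\bar k$, and let $M\in C_n\cap R(k_1)$. Lemma \ref{det} applies to $A=\theta/\hat s$ and $A'=M/\hat s$ with $\Gamma=z_\alpha+\Gamma(\theta)$. Every singular value of $A'-A$ is at most $\Gamma$, and $\sigma_{2k_0+j}(A'-A)\le\sigma_{k_0+j}(A')$ by Weyl's inequality. Hence
$$\|M-\theta\|_p\le\hat s\big((2k_0)^{1/p}\Gamma+\|A'-R(k_0)\|_p\big)\le C(p)\,\hat s\,\Gamma^{3/2}\big(k_0^{1/p}+\omega_p(k_0,k_1)\big).$$
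The diameter of $C_n\cap R(k_1)$ is at most twice the right hand side. The Cauchy--Schwarz inequality, (\ref{scale}) and (\ref{gam}) give $\mathbb E_\theta[\hat s\,\Gamma^{3/2}]\le C(\alpha,\eta)\sqrt{d/n}$. Now apply (\ref{equiv}).

\medskip

\textit{Part 2).} Put $u(\rho)=\sup_{\theta\in R(k_0)}\mathbb P_\theta(|C_n|_p\ge\rho)$. By (\ref{equiv}) it suffices to prove $u(\rho)\ge1-2\alpha-\delta$ for each of the two values $\rho=c\,\omega_p(k_0,k_1)\sqrt{d/n}$ and $\rho=c\,k_0^{1/p}\sqrt{d/n}$, and for all $\rho$ when $n<D_{k_0}$.

For the first value we may assume $k_1>k_0$, and we use the standard reduction to testing (cf.~\cite{GN15,CN15}). The test
$$\Psi=1\{C_n\cap R(k_0)=\emptyset\ \text{ or }\ |C_n|_p\ge\rho\}$$
for (\ref{compo}) has type-one error at most $\alpha+u(\rho)$. Under $H_1$ it can accept only if $\theta\notin C_n$. So $\mathcal R(\Psi,\rho)\le2\alpha+u(\rho)$, and Part 2) of Theorem \ref{testthm} gives the claim.

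For the other two claims let $T$ be as in (\ref{flat}) and $Y^\circ=\mathcal XT+\epsilon$. Let $T'$ be a conditionally independent copy of $T$ given $(\mathcal X,Y^\circ)$, so that $(T',\mathcal X,Y^\circ)$ has the same law as $(T,\mathcal X,Y^\circ)$. Put $C_n^x=C_n(Y^\circ+x\mathcal XJ,\mathcal X)$. By (\ref{cov}) and the convergence in total variation noted after (\ref{flat}), each of $\theta_x(T)$ and $\theta_x(T')$ belongs to $C_n^x$ with probability at least $1-\alpha-o(1)$ as $x\to\infty$. The same convergence gives $P(|C_n^x|_p\ge\rho)\le u(\rho)+o(1)$. Since $\theta_x(T)-\theta_x(T')\to T-T'$, we conclude that
$$u(\rho)\ge P(\|T-T'\|_p>\rho)-2\alpha .$$
Given $\mathcal X$, the matrix $T-T'$ is centred Gaussian on $\mathcal T$ with covariance $2(\varsigma^{-2}I+\mathcal X_{\mathcal T}^T\mathcal X_{\mathcal T})^{-1}$.

If $n<D_{k_0}$, this covariance has the eigenvalue $2\varsigma^2$. Letting $\varsigma\to\infty$ gives $u(\rho)\ge1-2\alpha$ for every $\rho$.

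If $n\ge D_{k_0}$, take $\varsigma^2=1/n$. The expected operator norm of $\mathcal X_{\mathcal T}$ is at most $2\sqrt n$, so with probability at least $1-\delta/2$ the covariance dominates $c(\delta)I/n$. On this event, Anderson's inequality shows that $\|T-T'\|_p$ is stochastically larger than $\sqrt{c(\delta)/n}\,\|G_0\|_p$. Here $G_0$ is the standard Gaussian $k_0\times d$ matrix formed by the first $k_0$ rows of a standard Gaussian element of $\mathcal T$. Finally,
$$\|G_0\|_p\ge k_0^{1/p-1}\,\frac{\|G_0\|_F^2}{\|G_0\|_\infty}\ge c(\delta)\,k_0^{1/p}\sqrt d$$
with probability at least $1-\delta/2$. This gives the claim for the second value of $\rho$ and completes the proof.

\end{document}
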